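\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}
\newtheorem{example}[prop]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\loc}{\mathrm{loc}}

\title{A criterion for the coincidence of on-diagonal singularities of Schr\"odinger Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Green functions of two magnetic Schr\"odinger operators on a Riemannian manifold differ by a continuous function. In dimension three this happens if and only if the vector potentials coincide and the difference of the scalar potentials has a continuous Riesz potential of order one. For one of the operators the scalar potential is assumed to be a Kato measure and the vector potential to be locally in $L^p$, $p>3$. The potentials of the other need only give a meaning to the differential expression. In dimension two we prove an analogous criterion for Kato measures. Examples show that the assumptions on the first operator cannot be dropped.
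\end{abstract}

\section{Introduction}

Point interactions are added to a Schr\"odinger operator $-\Delta_A+U$ by the Krein resolvent formula, which calls for the values of the Green function $G(x,y;\zeta)$ at $x=y$ \cite{AGHH}. On a Riemannian manifold $X$ of dimension $\nu=2$ or $3$ these values are infinite, and one has to subtract a singular term so that the remainder is continuous in $X\times X$. For the Laplace--Beltrami operator this term is the \emph{standard singularity}
\[
S(x,y)=\frac1{2\pi}\log\frac1{d(x,y)}\quad(\nu=2),\qquad
S(x,y)=\frac1{4\pi d(x,y)}\quad(\nu=3),
\]
where $d$ is the geodesic distance. Two Green functions can be renormalized by the same term exactly when their difference is continuous. We then say that they \emph{have the same singularity}.

Br\"uning, Geyler and Pankrashkin \cite{BGP05} studied this relation on manifolds of bounded geometry, for smooth $A$ and for $U$ in a class $\mathcal P(X)\subset L^2_\loc(X)$. For $\nu=2$ they proved that the singularity is then always standard. For $\nu=3$ they proved that it is preserved when $U$ is changed by an element of $L^p_\loc$ with $p>3$, and they showed that the Coulomb potential and the uniform magnetic field do change it. In \cite{BGP07} they asked whether the underlying kernel estimates extend to the Kato class. Yakovlev and Gradusov \cite{YG} computed the extra singular term produced by a potential behaving like $|x|^{-\rho}$, $1\le\rho<2$. The assumptions $A\in C^\infty$, $U\in L^p_\loc$, $p>3$, are still used in recent work on point interactions \cite{CCF}. For continuity properties of kernels under Kato conditions we refer to \cite{Sim,BHL}.

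Our aim is a necessary and sufficient condition. Let $\cN(X)$ be the class of those $W$ for which
\begin{equation}\label{crit}
x\longmapsto\int S(x,z)^2\,W(z)\,dz\quad\text{is continuous},
\end{equation}
where the kernel is cut off to a neighborhood of the diagonal and the integral is taken in the sense of distributions. For $\nu=3$ this says that, locally, $(1-\Delta)^{-1/2}W$ is continuous. Our main result (Theorem~\ref{th3}) is that in dimension three
\[
G_{A_1,U_1}-G_{A_2,U_2}\ \text{is continuous}
\iff A_1=A_2\ \text{ and }\ U_1-U_2\in\cN(X).
\]
Here $A_1\in L^p_\loc$ with $p>3$ and $U_1$ is a Kato measure, while $A_2\in L^2_\loc$ and $U_2\in H^{-1}_\loc+L^1_\loc$ are arbitrary. There is no assumption on signs or on the geometry of $X$. Taking $A_1=0$ and $U_1=0$, we obtain all operators with the standard singularity. The criterion takes cancellations into account: it fails for $|x|^{-1}$ but holds for $|x|^{-1}\cos|x|^{-1}$. For attractive form-small $U_1$ the Kato condition is exactly what is needed (Example~\ref{ex-sharp}). In dimension two, \eqref{crit} is again the criterion when both scalar potentials are Kato measures (Theorem~\ref{th2}). We also compute the three-dimensional singularity for every operator considered in \cite{BGP05} (Proposition~\ref{explicit}).

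For $W\ge0$, condition \eqref{crit} becomes a Kato condition with squared kernel. Conditions of this kind occur in the pointwise Weyl law of Frank and Sabin \cite{FS} and in the theory of Markov processes \cite{KM}. Our use of Neumann series in spaces of continuous functions and measures is classical for Kato potentials, cf.\ \cite{AS,Sim}. The proof rests on two further observations. First, the first Born term is continuous as soon as its restriction to the diagonal is. In $\RR^3$ this can be read off the star--triangle relation of conformal field theory \cite{Sym},
\[
\frac1{|x-z|\,|y-z|}=\int_{\RR^3}\frac1{|w-z|^2}\;\frac{|x-y|\,dw}{\pi^3|w-x|^2|w-y|^2};
\]
on a manifold we use a BMO estimate instead. Second, by applying both resolvents to smooth multiples of one non-vanishing function, one can deduce the regularity of $U_2-U_1$ from the continuity of the difference of the Green functions.

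\section{Definitions and preliminaries}

Let $X$ be a connected smooth Riemannian manifold without boundary, of dimension $\nu\in\{2,3\}$, not necessarily complete. We identify 1-forms with vector fields, and functions with distributions by means of the volume. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear. Sobolev spaces are denoted by $H^{s,p}$, with $H^s=H^{s,2}$.

A \emph{pair} $(A,U)$ consists of a real 1-form $A\in L^2_\loc$ and a real distribution $U\in H^{-1}_\loc+L^1_\loc$. The latter space is a module over $\cF=H^1_\loc\cap L^\infty_\loc$: for $F\in L^2_\loc$ and $w\in L^1_\loc$ one puts $v(\dv F+w)=\dv(vF)-F\cdot\nabla v+vw$, and mollification of $v$ shows that this is well defined. For $v\in\cF$ let
\[
\nabla_Av=\nabla v+iAv,\qquad
\tau v=\tau_{A,U}v=-\dv\nabla_Av-iA\cdot\nabla_Av+Uv .
\]
For smooth $\theta$ we have
\begin{equation}\label{leib}
\tau(\theta v)=\theta\,\tau v-2\nabla\theta\cdot\nabla_Av-v\Delta\theta .
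\end{equation}
A self-adjoint operator $H$ in $L^2(X)$ is a \emph{realization} of $(A,U)$ if
\begin{itemize}
\item[(R1)] each compactly supported $v\in\cF$ with $\tau v\in L^2$ lies in $\dom H$;
\item[(R2)] each locally bounded $v\in\dom H$ lies in $\cF$ and satisfies $Hv=\tau v$.
\end{itemize}
If $A$ is smooth and $U\in L^2_\loc$, then every self-adjoint extension of $\tau|_{C_0^\infty}$ is a realization, by $H^2$-regularity. This covers the operators of \cite{BGP05}. The usual form sums with form core $C_0^\infty$ are realizations too, as one sees by mollification. A \emph{Green function} of $(A,U)$ is the Schwartz kernel of $R(\zeta)=(H-\zeta)^{-1}$, for any realization $H$ and any $\zeta$ outside its spectrum.

A Radon measure $\mu$ is a (local) \emph{Kato measure} if
$\sup_{x\in\Sigma}\int_{B(x,r)}S(x,z)\,|\mu|(dz)\to0$ as $r\to0$, for every compact $\Sigma$. Functions in $L^s_\loc$ with $s>\nu/2$ are examples. We call $(A,U)$ \emph{regular} if $U$ is a Kato measure and $A\in L^p_\loc$ for some $p>\nu$.

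If $\phi\in H^1_\loc$ is real, then $e^{-i\phi}He^{i\phi}$ is a realization of $(A+d\phi,U)$. For a regular pair, let $\phi$ be obtained by applying a real properly supported parametrix of $-\Delta$ to $\dv A$. Then $\phi\in H^{1,p}_\loc$ is continuous and $\dv(A+d\phi)$ is smooth. Conjugating two operators by the same continuous phase does not affect whether they have the same singularity. So we may assume that \emph{$\dv A$ is smooth for one regular pair}.

We use the standard properties of classical pseudodifferential operators \cite{Ste,Tay}. Locally, an operator of order $m$ maps $H^{s,p}$ to $H^{s-m,p}$ for $1<p<\infty$. An operator of order zero preserves the H\"older classes and maps $L^\infty$ to BMO.

Fix $0\le\kappa\in C^\infty(X\times X)$, equal to $1$ near the diagonal and properly supported in a neighborhood of it where $d^2$ is smooth. Let $S^{[2]}$ be the operator with kernel $\kappa S^2$, and put
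\[
\cN(X)=\{W:\ S^{[2]}W\text{ coincides, as a distribution, with a continuous function}\}.
\]
For $\nu=3$, $S^{[2]}$ is elliptic of order $-1$ with principal symbol $1/(8|\xi|)$, and $W$ may be any distribution. By ellipticity,
\begin{equation}\label{Nsob}
\cN(X)\subset H^{-1,s}_\loc(X)\quad\text{for all }s<\infty\qquad(\nu=3),
\end{equation}
so operators of order $-2$ map $\cN(X)$ to continuous functions. Hence $S^{[2]}$ can be replaced by any operator with the same principal symbol, $\cN(X)$ is a $C^\infty$-module, and membership in it is a local property. For $\nu=2$ we consider only Kato measures $W$. Then $S$ can be modified by any continuous function, and the last two conclusions hold because $(\chi(x)-\chi(z))S(x,z)^2$ is continuous for smooth $\chi$.

\begin{lemma}[\textbf{Measures of one sign}]\label{sign}
A Radon measure $W$ belongs to $\cN(X)$ if
\begin{equation}\label{K2}
\lim_{r\to0}\sup_{x\in\Sigma}\int_{B(x,r)}S(x,z)^2\,|W|(dz)=0\quad\text{for every compact }\Sigma\subset X.
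\end{equation}
For $W\ge0$ this condition is also necessary.
\end{lemma}

\begin{proof}
The functions $f_n=\int\kappa(\cdot,z)\min(S(\cdot,z)^2,n)\,W(dz)$ are continuous, and under \eqref{K2} they converge locally uniformly. Conversely, let $W\ge0$ and let $f=\lim f_n$ agree a.e.\ with a continuous function. Since $f$ is lower semicontinuous, it is finite everywhere. The means of $S(\cdot,z)^2$ over small balls centered at $x$ are at most $C(1+S(x,z)^2)$. By dominated convergence, the means of $f$ tend to $f(x)$, so $f$ itself is continuous. By Dini's theorem $f_n\to f$ locally uniformly. This gives \eqref{K2}, because $S^2\le2(S^2-n)$ wherever $S^2\ge2n$.
\end{proof}

Local computations will be done on the torus $M=\RR^\nu/\ZZ^\nu$. Given $x_0\in X$, we identify a neighborhood of $x_0$ with an open subset of $M$ and extend the metric. For $\nu=3$ we choose the coordinates and the extension so that the volume is the Lebesgue measure, and we put $c=1$. For $\nu=2$ we use isothermal coordinates, so that the metric is $c(x)^{-1}|dx|^2$ with smooth $c>0$. Let
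\[
P_0=c-\Delta,\qquad R_0=P_0^{-1},\qquad \|v\|_{H^1}^2=\langle P_0v,\bar v\rangle .
\]
Let $G_0$ be the kernel of $R_0$, and let $Q$ be the operator with kernel $G_0^2$. For $\nu=2$, $G_0$ is the Green function of $1-\Delta$ on the flat torus. For $\nu=3$, the Hadamard construction gives $G_0=a_0S+a_1$ near the diagonal, with smooth $a_j$ and $a_0=1+O(d^2)$. In particular,
\begin{equation}\label{kern}
|\partial_x^\alpha\partial_y^\beta(\partial_x+\partial_y)^\gamma G_0(x,y)|\le C_{\alpha\beta\gamma}|x-y|^{-1-|\alpha|-|\beta|}\qquad(\nu=3),
\end{equation}
where $|x-y|$ is the flat distance. In both dimensions $G_0-S$ is continuous, and $W\in\cN(M)$ if and only if $QW\in C(M)$. We write $\chi_\epsilon(x)=\chi_1((x-x_0)/\epsilon)$, where $\chi_1\in C_0^\infty(\RR^\nu)$ is real and equals $1$ near $0$.

For a Kato measure $\mu$ on $M$ the following facts are standard, cf.\ \cite{AS,Sim}. The map $x\mapsto G_0(x,\cdot)\in L^1(|\mu|)$ is continuous, $\|R_0|\chi_\epsilon\mu|\|_\infty\to0$ as $\epsilon\to0$, and, by the Schur test,
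\begin{equation}\label{schur}
\int|v|^2\,d|\mu|\le\big\|R_0|\mu|\big\|_\infty\|v\|^2_{H^1},\qquad v\in C^\infty(M).
\end{equation}

For a Banach space $Y$ we write $\Phi\in\fC(Y)$ if $\Phi f=\int\Phi_yf(y)\,dy$ for test functions $f$, with a norm continuous map $y\mapsto\Phi_y\in Y$. In this case $\Phi^*$ maps $Y^*$ to continuous functions, and $\Phi^*\Phi'$ has a continuous kernel for every $\Phi'\in\fC(Y^*)$. For operators on $M$, the notation $\Phi\sim\Phi'$ means that $\Phi-\Phi'$ has a continuous kernel.

A \emph{model} of $(A,U)$ at $x_0$ is an operator $P=\tau_{\tilde A,\tilde U}+c$ on $M$ with the following properties: $(\tilde A,\tilde U)=(A,U)$ in a neighborhood $\Omega$ of $x_0$; $\tilde A\in L^p$ for some $p>\nu$; $P$ extends from $C^\infty$ to a bounded coercive operator $H^1\to H^{-1}$; and $P^{-1}\in\fC(L^2)$. By mollification, the extension agrees with $\tau_{\tilde A,\tilde U}+c$ on $H^1\cap C(M)$.

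\begin{lemma}[\textbf{Localization}]\label{local}
Suppose that $(A,U)$ has a model at every point, and let $G$ be the kernel of a resolvent $R(\zeta)$ of a realization. Then $R(\zeta)L^2(X)\subset C(X)$. If $P$ is a model and $\tilde G$ is the kernel of $R=P^{-1}$, then $G-\tilde G$ is continuous in $\Omega\times\Omega$. Both $G$ and $\tilde G$ are continuous off the diagonal.
\end{lemma}

\begin{proof}
Let $\Omega_0\Subset\Omega$, and let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $\overline{\Omega_0}$. For $f\in C_0^\infty(\Omega_0)$ we have $Rf=R^*f\in H^1\cap C(M)$. By \eqref{leib}, (R1) and (R2),
\begin{equation}\label{param}
R(\zeta)f=\chi Rf+R(\zeta)Ef,\qquad
E=\big(2\nabla\chi\cdot\nabla_A+(\Delta\chi)+(c+\zeta)\chi\big)R .
\end{equation}
Take a real smooth $\eta$ which vanishes on $\Omega_0$ and equals $1$ near $\supp\nabla\chi$. For $w=Rf$ we have $\eta Pw=0$, and hence $\langle P(\eta w),\eta\bar w\rangle=\|w\nabla\eta\|_2^2$. Thus $\|\eta Rf\|_{H^1}\le C\|Rf\|_2$. Letting $f$ approximate $\delta_y$ and $\delta_y-\delta_{y'}$, we get $\eta R\in\fC(H^1)$ on $\Omega_0$. Therefore $E\in\fC(L^2)$ on $\Omega_0$.

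Since $x_0$ is arbitrary, \eqref{param} gives $R(\zeta)\in\fC(L^2(X))$ on $X$, and the same holds for $\bar\zeta$. So $R(\zeta)=R(\bar\zeta)^*$ maps $L^2$ to $C(X)$, and $R(\zeta)E$ has a continuous kernel. This means that $G(x,y)-\chi(x)\tilde G(x,y)$ is continuous in $X\times\Omega_0$. As $\supp\chi$ can be arbitrarily small, $G$ is also continuous off the diagonal. The same argument on $M$, with $R$ in place of $R(\zeta)$ and without the term $(c+\zeta)\chi$, applies to $\tilde G$.
\end{proof}

\begin{lemma}[\textbf{Models of regular pairs}]\label{model}
Let $(A,U)$ be regular with smooth $\dv A$, and put $(\tilde A,\tilde U)=(\chi_\epsilon A,\chi_\epsilon U)$. For small $\epsilon$ the operator $P=\tau_{\tilde A,\tilde U}+c$ is a model, $K=R_0(P-P_0)$ has norm at most $1/4$ both in $H^1$ and in $C(M)$, and $P^{-1}\in\fC(H^{1,q})$ for $1<q<\nu/(\nu-1)$.
\end{lemma}

\begin{proof}
We have
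\begin{equation}\label{PP0}
(P-P_0)v=-2i\dv(\tilde Av)+\mu v,\qquad\mu=i\dv\tilde A+|\tilde A|^2+\tilde U .
\end{equation}
As $\epsilon\to0$, $\|\tilde A\|_p\to0$ and, by H\"older's inequality, $\|\mu-\tilde U\|_s\to0$ for $s$ slightly larger than $\nu/2$. So $\mu$ is a Kato measure and $\|R_0|\mu|\|_\infty\to0$. The map $v\mapsto R_0\dv(\tilde Av)$ has norm $O(\|\tilde A\|_p)$ in $H^1$, and also from $C(M)$ to $H^{1,p}\subset C(M)$. Together with \eqref{schur}, this proves the bounds for $K$ and the coercivity.

Put $N=(1+K)^{-1}$. It is bounded in $H^1$ and in $C(M)$, and the two actions agree on the intersection. We have $P^{-1}=NR_0$, and hence $P^{-1}=R_0N^*$ by symmetry. The measures $N^*\delta_y$ are bounded and depend weak$^*$ continuously on $y$. Since the embedding $H^{1,q'}\subset C(M)$ is compact, they are norm continuous in $H^{-1,q}$. So $P^{-1}\in\fC(H^{1,q})$, and in particular $P^{-1}\in\fC(L^2)$.
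\end{proof}

\begin{lemma}[\textbf{Higher Born terms}]\label{born}
Let $P$ be a model and $R=P^{-1}$. Let $Z:H^1\to H^{-1}$ be bounded and symmetric, with $P+Z$ coercive and $ZR\in\fC(H^{-1})$. Then $R'=(P+Z)^{-1}$ belongs to $\fC(L^2)$, and $R'\sim R-RZR$.
\end{lemma}

\begin{proof}
Both assertions follow from $R'=R-R'ZR=R-RZR+(ZR)^*R'(ZR)$, because $R'ZR\in\fC(H^1)$.
\end{proof}

\section{On-diagonal behavior under scalar perturbations}

We first show that a regular background has no influence on the continuity of the first Born term.

\begin{lemma}[\textbf{Removing the background}]\label{transfer}
Let $R$ and $R'$ be the inverses of two models $P$ and $P'$ from Lemma~\ref{model}. Let $W$ be a distribution on $M$ which acts boundedly from $H^1$ to $H^{-1}$.

\textup{(A)} If $R_0WR_0\sim0$, then $RWR'\sim0$.

\textup{(B)} If the kernel of $RWR'$ is continuous in $\Omega\times\Omega$, where $\Omega$ is open, then $R_0\chi^2WR_0\sim0$ for all real $\chi\in C_0^\infty(\Omega)$.
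\end{lemma}

\begin{proof}
Suppose that $\Phi:H^{-1}\to H^1$ is bounded, $\Phi\sim0$, and $N,N'$ are bounded both in $H^1$ and in $C(M)$. We claim that $N\Phi N'^*\sim0$. Indeed, mollification shows that $\Phi$ acts through its kernel on measures lying in $H^{-1}$, such as $N'^*f$ with smooth $f$. Since the kernel is continuous, $y\mapsto\Phi N'^*\delta_y$ is continuous with values in $C(M)$. It remains so after applying $N$.

For (A) take $\Phi=R_0WR_0$, $N=(1+K)^{-1}$ and $N'=(1+K')^{-1}$.

For (B) take $N=R_0\chi P$ and $N'=R_0\chi P'$. By \eqref{leib},
\[
Nv=(1+K)(\chi v)+R_0\big(2\nabla\chi\cdot\nabla_{\tilde A}v+v\Delta\chi\big).
\]
The last bracket defines a bounded map $C(M)\to H^{-1,p}$, so $N$ is bounded in $C(M)$ as well as in $H^1$. The same is true of $N'$. Put $\Phi=\eta RWR'\eta$, where $\eta\in C_0^\infty(\Omega)$ equals $1$ near $\supp\chi$. Since $P$ and $P'$ are local, $N\Phi N'^*=R_0\chi^2WR_0$.
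\end{proof}

Let $J_W(x,y)=\int G_0(x,z)W(z)G_0(z,y)\,dz$ denote the Schwartz kernel of $R_0WR_0$.

\begin{prop}[\textbf{The first Born term in dimension three}]\label{key3}
Let $\nu=3$, and let $W$ be a complex distribution on $M$.

\textup{(A)} If $J_W$ is a function and $|J_W(x,y)|\le\beta(y)$ with $\beta\in L^1$, then $QW$ is a function and $|QW|\le\beta$.

\textup{(B)} $J_W$ is continuous if and only if $QW$ is continuous.
\end{prop}

\begin{proof}
For $\psi\in C^\infty(M)$ and $t\in M$ put
\[
\Psi_t(z)=\int G_0(z+w+t,z)\,G_0(z+w,z)\,\psi(z+w)\,dw .
\]
By \eqref{kern}, $z\mapsto G_0(z+\cdot,z)$ is a smooth map into $L^2$. Translations are strongly continuous in $L^2$, so $t\mapsto\Psi_t$ is continuous with values in $C^\infty(M)$. As distributions in $t$,
\begin{equation}\label{trace}
\int J_W(y+t,y)\psi(y)\,dy=\langle W,\Psi_t\rangle ;
\end{equation}
this is clear for smooth $W$ and extends by continuity. The right-hand side is continuous in $t$ and equals $\langle QW,\psi\rangle$ at $t=0$. This proves (A). It also shows that $QW(y)=J_W(y,y)$ when $J_W$ is continuous.

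For the converse, let $Q'$ be a parametrix of $Q$; it has order $1$. It suffices to prove
\begin{equation}\label{apriori}
\|J_{Q'f}\|_\infty\le C\|f\|_\infty,\qquad f\in C^\infty(M).
\end{equation}
Indeed, $J_W$ is continuous for smooth $W$, because $R_0\in\fC(L^2)$. By \eqref{apriori} and density, $J_{Q'f}$ is then continuous for all $f\in C(M)$, and $W-Q'QW$ is always smooth.

So let $W=Q'f$ with smooth $f$. Then $\|QW\|_\infty\le C\|f\|_\infty$. Solving the flat Poisson equation, we write $W=w_0+\sum_j\partial_jF_j$, where $w_0$ is constant and the $F_j$ are obtained from $f$ by operators of order zero. Thus
\[
|w_0|+\|F\|_{\rm BMO}\le C\|f\|_\infty .
\]
Fix $x\ne y$ and put $r=|x-y|$. Choose a smooth $\varphi\ge0$ supported in $B(x,r/2)$, with $\int\varphi=1$, $\varphi\le Cr^{-3}$ and $|\nabla\varphi|\le Cr^{-4}$. Then
\[
J_W(x,y)=\langle QW,\varphi\rangle+\langle W,\rho\rangle,\qquad
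\rho(z)=G_0(x,z)G_0(y,z)-Q\varphi(z).
\]
Clearly $\|\rho\|_1\le C$. We claim that
\begin{equation}\label{mol}
|\nabla\rho(z)|\le\frac{Cr}{|z-x|^2|z-y|^2}.
\end{equation}
For $|z-x|\le4r$ each of the two terms of $\rho$ obeys this bound. For the first one this follows from \eqref{kern}. For the second one, differentiate $Q\varphi(z)=\int G_0(z+w,z)^2\varphi(z+w)\,dw$ and use \eqref{kern} to get $|\nabla Q\varphi|\le Cr^{-3}$. For $|z-x|>4r$ write
\[
\rho(z)=\int\big[G_0(x,z)G_0(y,z)-G_0(w,z)^2\big]\varphi(w)\,dw .
\]
The mean value theorem and \eqref{kern} give $|\nabla\rho(z)|\le Cr|z-x|^{-4}$. This proves \eqref{mol}.

Let $F_B$ be the mean of $F$ over $B=B(x,4r)$. We have
\[
\langle W,\rho\rangle=w_0\int\rho-\sum_j\int(F-F_B)_j\,\partial_j\rho .
\]
By \eqref{mol} and the John--Nirenberg inequality, the contribution of $B$ to the sum is at most $C\|F-F_B\|_{L^4(B)}\|\nabla\rho\|_{L^{4/3}(B)}\le C\|F\|_{\rm BMO}$. The contribution of $2^kB\setminus2^{k-1}B$ is at most $Ck2^{-k}\|F\|_{\rm BMO}$. Summing over $k\ge1$ gives \eqref{apriori}.
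\end{proof}

The two-dimensional counterpart is proved in Appendix~\ref{app}.

\begin{prop}[\textbf{The first Born term in dimension two}]\label{key2}
Let $\nu=2$, and let $W$ be a Kato measure supported in a small disk in $M$. Then $J_W$ is continuous if and only if $QW$ is continuous.
\end{prop}

For $\nu=3$, the H\"older and Sobolev inequalities give
\begin{equation}\label{prod}
\|gw\|_{H^{1,12/11}}\le C\|g\|_{H^{1,4/3}}\|w\|_{H^1}.
\end{equation}
We call a real distribution $W$ on $X$ \emph{mild} if each point has a neighborhood such that
\begin{equation}\label{mild}
|\langle W,gw\rangle|\le C\|g\|_{H^{1,4/3}}\|w\|_{H^1}
\end{equation}
for all $g,w\in C^\infty(M)$ with $g$ supported in that neighborhood. By \eqref{prod}, real elements of $H^{-1,12}_\loc$ are mild. By \eqref{Nsob}, so are real elements of $\cN(X)$.

\begin{prop}[\textbf{Criterion for mild perturbations}]\label{mildcrit}
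Let $\nu=3$, let $(A,U)$ be regular, and let $W$ be mild. Green functions of $(A,U)$ and of $(A,U+W)$ have the same singularity if and only if $W\in\cN(X)$.
\end{prop}

\begin{proof}
We may assume that $\dv A$ is smooth. Fix $x_0$, take $P$ from Lemma~\ref{model}, and put $R=P^{-1}$ and $Z=\chi_\epsilon W$. Since $\|\chi_\epsilon g\|_{H^{1,4/3}}\le C\epsilon^{3/4}\|g\|_{H^1}$, the operator $P+Z$ is coercive for small $\epsilon$. Since $R\in\fC(H^{1,4/3})$, \eqref{mild} gives $ZR\in\fC(H^{-1})$. By Lemma~\ref{born}, $P+Z$ is a model of $(A,U+W)$. By Lemmas~\ref{local} and~\ref{born}, near $(x_0,x_0)$ the difference of the Green functions equals the kernel of $RZR$ up to a continuous function. Off the diagonal both Green functions are continuous.

If $W\in\cN(X)$, then $RZR\sim0$ by Proposition~\ref{key3} and Lemma~\ref{transfer}(A). Conversely, suppose that the kernel of $RZR$ is continuous near $(x_0,x_0)$. Lemma~\ref{transfer}(B) and Proposition~\ref{key3} give $\chi^2W\in\cN(X)$ for all real smooth $\chi$ supported near $x_0$. As $x_0$ is arbitrary, $W\in\cN(X)$.
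\end{proof}

The same expansion describes the singularity when the criterion fails.

\begin{prop}[\textbf{Singularity for square integrable potentials}]\label{explicit}
Let $\nu=3$, $A\in C^\infty$ and $U\in L^2_\loc$. For small $\epsilon$, every Green function of $(A,U)$ has near $(x_0,x_0)$ the form
\[
G(x,y)=\frac{\exp\big(-i\int_y^xA\big)}{4\pi d(x,y)}-\frac1{16\pi^2}\int\frac{\chi_\epsilon(z)U(z)\,dz}{d(x,z)\,d(z,y)}+G^{\rm ren}(x,y)
\]
with continuous $G^{\rm ren}$. Here $A$ is integrated along the shortest geodesic.
\end{prop}

\begin{proof}
Let $R$ be the inverse of the model of $(A,0)$ from Lemma~\ref{model}. The coefficients are smooth, so by the Hadamard construction the kernel $\tilde G$ of $R$ equals $\exp(-i\int_y^x\tilde A)\,S$ near the diagonal, up to a continuous function. Put $Z=\chi_\epsilon U$. Its norm from $H^1$ to $H^{-1}$ is $O(\|Z\|_2)$, and Hardy's inequality gives $\|Z\tilde G(\cdot,y)\|_{H^{-1}}\le C\|Z\|_2$. Approximating $Z$ in $L^2$ by bounded functions, we get $ZR\in\fC(H^{-1})$. So Lemmas~\ref{local} and~\ref{born} apply.

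It remains to replace $\tilde G$ by $S$ in the kernel of $RZR$. This changes it by a continuous function, by H\"older's inequality: $S(\cdot,y)$ is continuous in $y$ with values in $L^{5/2}$, and the bounded function $(\tilde G-S)(\cdot,y)$ is continuous in $y$ with values in $L^{10}$.
\end{proof}

\begin{example}[\textbf{Borderline potentials}]
Let $\nu=3$. Since $|x|^{-2}\in L^{3/2,\infty}$, Lemma~\ref{sign} shows that $\cN(X)$ contains the Lorentz space $L^{3,1}_\loc$. It does not contain $L^3_\loc$: near the origin of $\RR^3$, the function $|x|^{-1}|\log|x||^{-\alpha}$ is in $L^3$ for $\alpha>1/3$, but satisfies \eqref{K2} only for $\alpha>1$. The area measure of a smooth surface is a Kato measure outside $\cN(X)$. In $\RR^2$, the function $|x|^{-2}|\log|x||^{-\alpha}$ satisfies the Kato condition near the origin for $\alpha>2$, but satisfies \eqref{K2} only for $\alpha>3$.
\end{example}

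\begin{example}[\textbf{Oscillating potentials}]
In $\RR^3$ let $W=|x|^{-\gamma}\cos|x|^{-\gamma}$ with $0<\gamma<3$. Then $\gamma W=3\sin|x|^{-\gamma}-\dv(x\sin|x|^{-\gamma})$. The field $x\sin|x|^{-\gamma}$ is H\"older continuous and $S^{[2]}\dv$ has order zero, so $W\in\cN(\RR^3)$. On the other hand, $|W|\notin\cN(\RR^3)$ for $\gamma\ge1$. For $1\le\gamma<3/2$ both $W$ and $|W|$ lie in the class of \cite{BGP05}. Hence no condition on $|W|$ alone is necessary and sufficient, even in that class.
\end{example}

\section{Dependence of the singularity on general magnetic and scalar potentials}

We now show that the hypotheses of Proposition~\ref{mildcrit} are forced by the coincidence of the singularities.

\begin{prop}[\textbf{The singularity controls the potentials}]\label{nec}
Let $\nu=3$, let $(A_1,U_1)$ be regular, and let $(A_2,U_2)$ be any pair. If Green functions $G_1$ and $G_2$ of these pairs have the same singularity, then $A_1=A_2$ a.e., and $W=U_2-U_1$ is mild.
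\end{prop}

\begin{proof}
We may assume that $\dv A_1$ is smooth. Write $\tau_2=\tau_{A_2,U_2}$, and let $R_2(\zeta)$ be the resolvent with kernel $G_2$. Fix $x_0$. Let $P$, $K$, $\tilde A$, $\mu$ be given by Lemma~\ref{model} for $(A_1,U_1)$, where we may take $3<p\le6$. Let $\tilde G$ be the kernel of $R=P^{-1}$. By Lemma~\ref{local}, $h=G_2-\tilde G$ is continuous in $\Omega\times\Omega$. We denote a continuous kernel and its integral operator by the same letter.

\emph{Step 1: the basic identity.} Let $\varphi_r$ be a bump function of scale $r$ with $0\le\varphi_r\le1=\varphi_r(x_0)$. Put $f=P_0\varphi_r$ and $u=R_2(\zeta)f$. By Lemma~\ref{local} and the hypothesis, $u$ is continuous. By (R2), $u\in\cF$ and $(\tau_2-\zeta)u=f$. We have $\|f\|_1=O(r)$ and $|Rf(x_0)|=|(1+K)^{-1}\varphi_r(x_0)|\ge2/3$. So we can fix $r$ with $u(x_0)\ne0$.

Multiplying $u$ by a cutoff, we obtain $v\in H^1\cap C(M)$ with support $\Sigma\subset\Omega$ such that
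\[
v(x_0)\ne0,\qquad e:=(\tau_2-\zeta)v\in L^2,\qquad b:=\nabla_{A_2}v\in L^2 .
\]
For every $\theta\in C^\infty(M)$, \eqref{leib} gives
\[
(\tau_2-\zeta)(\theta v)=L\theta:=e\theta-2b\cdot\nabla\theta-v\Delta\theta\in L^2(\Sigma).
\]
By (R1) and (R2), $\theta v=R_2(\zeta)L\theta$. Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $\Sigma$. Then on the whole of $M$
\[
\theta v=RL\theta+h'L\theta,\qquad h'(x,z)=\chi(x)h(x,z)-(1-\chi(x))\tilde G(x,z),
\]
and $h'$ is continuous in $M\times\Sigma$. Apply $1+K=R_0P$, and compute $P(\theta v)-L\theta$ by \eqref{leib}. The result is
\begin{equation}\label{basic}
R_0\big(\theta T-2iv\,a\cdot\nabla\theta\big)=kL\theta,\qquad T=Pv-e,\quad a=A_1-A_2,
\end{equation}
where the kernel $k=(1+K)h'$ is continuous in $M\times\Sigma$.

\emph{Step 2: the vector potentials coincide.} Pairing \eqref{basic} with $P_0\psi$, where $\psi$ is smooth, we get
\begin{equation}\label{paired}
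\langle T,\theta\psi\rangle-2i\int v\psi\,a\cdot\nabla\theta=\iint P_0\psi(x)\,k(x,z)\,L\theta(z)\,dx\,dz .
\end{equation}
Let $x_1$ be a Lebesgue point of $va$ and of $b$. Take $\theta(x)=\theta_0((x-x_1)/r)$ and $\psi(x)=\psi_0((x-x_1)/r)$ with $\theta_0,\psi_0\in C_0^\infty(\RR^3)$, and let $r\to0$. Then $\|L\theta\|_1=O(r)$. Moreover $\int P_0\psi(x)k(x,z)\,dx=o(r)$ uniformly in $z$, because $\int\Delta\psi=0$, $\|\Delta\psi\|_1=O(r)$, and $k$ is uniformly continuous. So the right-hand side of \eqref{paired} is $o(r^2)$.

Interchange $\theta$ and $\psi$ and subtract. The term with $T$ cancels, and after division by $r^2$ we get in the limit
\[
\sum_l(va^l)(x_1)\int_{\RR^3}(\psi_0\,\partial_l\theta_0-\theta_0\,\partial_l\psi_0)=0 .
\]
For real radial $\theta_0\ne0$ and $\psi_0=\partial_j\theta_0$, the integral is a positive multiple of $\delta_{jl}$. Thus $va=0$ a.e. Since $v(x_0)\ne0$ and $x_0$ is arbitrary, $A_1=A_2$ a.e.\ in $X$. It follows that
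\begin{equation}\label{TW}
T=(1+\zeta-W)v .
\end{equation}

\emph{Step 3: regularity of $T$.} Now \eqref{basic} reads $R_0TR_0=kLR_0$, that is,
\[
J_T(x,y)=k(x,y)v(y)+\int_\Sigma k(x,z)\big[(e-v)(z)\,G_0(z,y)-2b(z)\cdot\nabla_zG_0(z,y)\big]\,dz .
\]
Let $I$ be the operator with kernel $|y-z|^{-2}$. Proposition~\ref{key3}(A) gives
\begin{equation}\label{boot}
|QT|\le C\big(1+I|b|\big).
\end{equation}
Since $b\in L^2$, the Hardy--Littlewood--Sobolev inequality gives $QT\in L^6$, and so $T\in H^{-1,6}$. By \eqref{PP0} and the equation $Pv=T+e$,
\begin{equation}\label{split}
v=v_1-R_0(\mu v),\qquad v_1=R_0\big(T+e+2i\dv(\tilde Av)\big)\in H^{1,p}.
\end{equation}
Hence $|b|\le b_1+CI|\mu|$ with $b_1\in L^p$. The function $Ib_1$ is bounded because $p>3$. The function $II|\mu|\le CR_0|\mu|$ is bounded because $\mu$ is a Kato measure. Using \eqref{boot} again, we find that $QT$ is bounded. In particular, $T\in H^{-1,12}$.

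\emph{Step 4: division by $v$.} We claim that
\begin{equation}\label{mult}
\|w\nabla v\|_2\le C\|w\|_{H^1},\qquad w\in C^\infty(M).
\end{equation}
For the term $v_1$ in \eqref{split} this follows from the Sobolev inequality. The other term is a linear combination of four functions $u=R_0\sigma\in H^1\cap C(M)$, with Kato measures $\sigma\ge0$. Testing $P_0u=\sigma$ with $u|w|^2$ gives
\[
\|w\nabla u\|_2^2\le\|u\|_\infty\Big(\int|w|^2\,d\sigma+2\|w\nabla u\|_2\|\nabla w\|_2\Big),
\]
and \eqref{mult} follows from \eqref{schur}.

Let $\eta$ be a cutoff supported where $v\ne0$ and equal to $1$ in a ball around $x_0$. By \eqref{mult}, $\|\eta w/v\|_{H^1}\le C\|w\|_{H^1}$. For smooth $g$ supported in that ball, \eqref{TW} and \eqref{prod} yield
\[
|\langle1+\zeta-W,gw\rangle|=|\langle T,g\,\eta w/v\rangle|\le C\|T\|_{H^{-1,12}}\|g\|_{H^{1,4/3}}\|w\|_{H^1}.
\]
So $W$ is mild.
\end{proof}

The criterion fails if neither pair is regular, even when $U_2-U_1$ is constant.

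\begin{example}[\textbf{Necessity of the Kato condition}]\label{ex-sharp}
Let $0\le V\in L^1_\loc(\RR^3)$ be form bounded with respect to $-\Delta$, with relative bound less than $1$, and let $H=-\Delta-V$ be the form sum. We claim that \emph{the Green functions of $H$ and $H+1$ have the same singularity, at a large negative spectral parameter $-\lambda$, only if $V$ is a Kato measure}.

Take $0\le f\in C_0^\infty$, $f\ne0$, and put
\[
w=(H+\lambda+1)^{-1}f,\qquad u=(H+\lambda)^{-1}f-w=(H+\lambda)^{-1}w .
\]
Both functions are non-negative, and $u$ is continuous by assumption. Since $(\lambda-\Delta)u=Vu+w$, the function $u$ is the Yukawa potential of a non-zero positive measure. In particular it is strictly positive. The proof of Lemma~\ref{sign}, with $S$ in place of $S^2$, shows that a positive measure with continuous potential is a Kato measure. So $Vu$ is a Kato measure, and hence so is $V$.

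Thus the criterion fails for $U_1=-V$, $U_2=1-V$ whenever such a $V$ is not a Kato measure. One can take $V=|x|^{-2}|\log|x||^{-1}$ for $|x|<1/2$ and $V=0$ elsewhere, which lies in $L^{3/2}$.
\end{example}

\begin{example}[\textbf{The critical exponent for the vector potential}]\label{ex-A}
Let $\phi$ be a real compactly supported function on $\RR^\nu$, smooth outside the origin and equal to $\log\log(1/|x|)$ near it. Then $A=d\phi\in L^\nu$. The Green functions of $e^{-i\phi}(-\Delta)e^{i\phi}$ and $e^{-i\phi}(1-\Delta)e^{i\phi}$ at $\zeta=-1$ differ by $e^{i\phi(y)-i\phi(x)}$ times a positive continuous function. This product is discontinuous. So $p=\nu$ cannot be admitted in the definition of a regular pair.
\end{example}

\section{Summary of results}

In both theorems $X$ is any connected Riemannian manifold without boundary. The realizations and the spectral parameters of the two Green functions are arbitrary.

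\begin{theorem}[\textbf{Coincidence of singularities in dimension two}]\label{th2}
Let $\nu=2$. For $j=1,2$ let $A_j\in L^p_\loc$ with $p>2$, let $U_j$ be a Kato measure, and let $G_j$ be a Green function of the pair $(A_j,U_j)$. Then $G_1-G_2$ is continuous in $X\times X$ if and only if $U_1-U_2\in\cN(X)$. In particular, $G_1$ has the standard singularity if and only if $U_1\in\cN(X)$.
\end{theorem}

\begin{proof}
Fix $x_0$. Let $P_j$ be the model of $(0,U_j)$ from Lemma~\ref{model}, and let $R_j=P_j^{-1}$. The vector potential $\tilde A_j=\chi_\epsilon A_j$ adds to $P_j$ the operator $Z_j$ given by
\[
\langle Z_jg,w\rangle=\int\big(i\tilde A_j\cdot(g\nabla w-w\nabla g)+|\tilde A_j|^2gw\big).
\]
For $q<2$ close to $2$, this operator is bounded from $H^{1,q}$ to its dual, with norm tending to $0$ as $\epsilon\to0$. Since $R_j\in\fC(H^{1,q})$, Lemma~\ref{born} applies and $R_jZ_jR_j\sim0$. So $P_j+Z_j$ is a model of $(A_j,U_j)$, and $(P_j+Z_j)^{-1}\sim R_j$.

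By Lemma~\ref{local}, $G_1-G_2$ is continuous off the diagonal. Near $(x_0,x_0)$ it agrees, up to a continuous function, with the kernel of $R_1-R_2=R_1\chi_\epsilon(U_2-U_1)R_2$. Lemma~\ref{transfer} and Proposition~\ref{key2} now give the criterion. For the last assertion take $(A_2,U_2)=(0,0)$. This pair has the model $P_0$, so its singularity is standard.
\end{proof}

\begin{theorem}[\textbf{Coincidence of singularities in dimension three}]\label{th3}
Let $\nu=3$. Let $A_1\in L^p_\loc$ with $p>3$, let $U_1$ be a Kato measure, and let $A_2\in L^2_\loc$ and $U_2\in H^{-1}_\loc+L^1_\loc$. Let $G_j$ be a Green function of the pair $(A_j,U_j)$. Then $G_1-G_2$ is continuous in $X\times X$ if and only if
\[
A_1=A_2\ \text{ a.e.}\qquad\text{and}\qquad U_1-U_2\in\cN(X).
\]
In particular, a Green function of an arbitrary pair $(A,U)$ has the form
\[
G(x,y;\zeta)=\frac1{4\pi d(x,y)}+G^{\rm ren}(x,y;\zeta)
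\]
with $G^{\rm ren}$ continuous in $X\times X$ if and only if $A=0$ and $U\in\cN(X)$.
\end{theorem}

\begin{proof}
Real elements of $\cN(X)$ are mild, so sufficiency follows from Proposition~\ref{mildcrit}. Necessity follows from Propositions~\ref{nec} and~\ref{mildcrit}. The last assertion is the case $(A_1,U_1)=(0,0)$.
\end{proof}

\begin{rem}
If $U_1-U_2$ is a measure of one sign, then in both theorems the condition on it is equivalent to \eqref{K2}. In dimension two, both pairs are assumed regular. The phase $\phi$ of Example~\ref{ex-A} shows that Theorem~\ref{th2} does not extend to arbitrary $A_2\in L^2_\loc$. Two-dimensional scalar potentials outside the Kato class are not treated here.
\end{rem}

\appendix

\section{The first Born term in dimension two}\label{app}

Here we prove Proposition~\ref{key2}. We regard $W$ as a measure on the flat torus. If $J_W$ is continuous, then so is $QW$, by the argument based on \eqref{trace}.

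Let $QW$ be continuous. Since $W$ is a Kato measure, $J_W$ is continuous off the diagonal and away from $\supp W$. For the same reason, adding a continuous function to $G_0$ changes $J_W$ and $QW$ by continuous functions. We may therefore work in $\RR^2$ and replace $G_0(x,z)$ by $g_x(z)=g(z-x)$, where $g$ is the decaying fundamental solution of $1-\Delta$. Then $f=g^2*W$ is bounded and uniformly continuous. Put $\phi=g*W$, and let $\omega_f$ and $\omega_\phi$ be the moduli of continuity.

The Feynman parameter formula for the Fourier transform of $g^2$ gives
\[
\hat f(\xi)=\ell(|\xi|^2)\hat\phi(\xi),\qquad
\ell(s)=\frac1{4\pi}\int_0^1\frac{1+s}{1+t(1-t)s}\,dt\ge\frac{\log(1+s)}{4\pi}.
\]
The function $\ell$ is positive and $\ell'$ is completely monotone. Hence $1/\ell$ is completely monotone, and by Bernstein's theorem $1/\ell(s)=\int_0^\infty e^{-st}m(dt)$ with a positive measure $m$ of mass $1/\ell(0)=4\pi$ \cite{SSV}. So $\phi=\int_0^\infty e^{t\Delta}f\,m(dt)$ and $m([0,r])\le e/\ell(1/r)$. Splitting the integral at $t=r$, we obtain
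\begin{equation}\label{modulus}
\omega_\phi(r)\le\frac{e\,\omega_f(r)}{\ell(1/r)}+C\sqrt r\,\|f\|_\infty=o\Big(\frac1{\log(1/r)}\Big),\qquad r\to0 .
\end{equation}

Let $r=|x-y|$ be small. Let $\varphi\ge0$ be a bump function of mass $1$ supported in $B(x,r)$, with $|\nabla\varphi|\le Cr^{-3}$, and put $\rho=g_xg_y-g^2*\varphi$. Then $\|\rho\|_1\to0$ uniformly as $r\to0$, and
\[
\Delta\rho=2g_xg_y+2\nabla g_x\cdot\nabla g_y-g(x-y)(\delta_x+\delta_y)-\sum_j\partial_j(g^2)*\partial_j\varphi .
\]
This formula shows that the total variation of $\Delta\rho$ in $B(x,4r)$ is $O(\log(1/r))$. Outside this ball, the mean value theorem gives $|\Delta\rho(z)|\le Cr\log(1/r)|z-x|^{-3}$. Thus $\Delta\rho$ is a measure with integral zero and total variation $O(\log(1/r))$, of which only $O(\sqrt r\log(1/r))$ lies outside $B(x,\sqrt r)$. By Fubini's theorem,
\[
J_W(x,y)-\int f\varphi=\int\rho\,dW=\int\phi\rho-\big\langle\Delta\rho,\phi-\phi(x)\big\rangle .
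\]
The modulus of the right-hand side is at most
\[
\|\phi\|_\infty\|\rho\|_1+C\log(1/r)\big(\omega_\phi(\sqrt r)+\sqrt r\,\|\phi\|_\infty\big),
\]
which tends to $0$ by \eqref{modulus}. Hence $J_W(x,y)-f(x)\to0$ uniformly as $|x-y|\to0$, and $J_W$ extends continuously to the diagonal. \qed

\begin{thebibliography}{99}

\bibitem{AS} M.~Aizenman, B.~Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, Comm. Pure Appl. Math. \textbf{35} (1982), 209--273.

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem{BHL} K.~Broderix, D.~Hundertmark, H.~Leschke, Continuity properties of Schr\"odinger semigroups with magnetic fields, Rev. Math. Phys. \textbf{12} (2000), 181--225.

\bibitem{BGP05} J.~Br\"uning, V.~Geyler, K.~Pankrashkin, On-diagonal singularities of the Green functions for Schr\"odinger operators, J. Math. Phys. \textbf{46} (2005), 113508; arXiv:math-ph/0411078.

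\bibitem{BGP07} J.~Br\"uning, V.~Geyler, K.~Pankrashkin, Continuity properties of integral kernels associated with Schr\"odinger operators on manifolds, Ann. Henri Poincar\'e \textbf{8} (2007), 781--816; arXiv:math-ph/0410042.

\bibitem{CCF} D.~Cafiero, M.~Correggi, D.~Fermi, Homogenization of point interactions, arXiv:2603.21400.

\bibitem{FS} R.~L.~Frank, J.~Sabin, Sharp Weyl laws with singular potentials, arXiv:2007.04284.

\bibitem{KM} K.~Kuwae, T.~Mori, $L^p$-Green-tight measures of $L^p$-Kato class for symmetric Markov processes, arXiv:2011.00762.

\bibitem{SSV} R.~L.~Schilling, R.~Song, Z.~Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem{Sim} B.~Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.

\bibitem{Ste} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Sym} K.~Symanzik, On calculations in conformal invariant field theories, Lett. Nuovo Cimento \textbf{3} (1972), 734--738.

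\bibitem{Tay} M.~E.~Taylor, \emph{Partial Differential Equations}, vols.~II and III, Springer, 1996.

\bibitem{YG} S.~L.~Yakovlev, V.~A.~Gradusov, On Green's functions for Hamiltonians with potentials possessing singularity at the origin: application to the zero-range potential formalism, arXiv:1305.0399.

\end{thebibliography}

\end{document}
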